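\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\IET}{\operatorname{IET}}
\newcommand{\vl}{\operatorname{vol}^\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rectangle exchanges: short proofs]{Short proofs of the structure
theorems for groups of rectangle exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier and Lacourte proved that the group $\Rec_d$ of rectangle exchange
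transformations is generated by restricted shuffles. We give a short proof,
with no induction on the dimension: it consists in sorting a grid inside each
piece of the exchange, and then a grid of the whole cube. We also give short
deductions of their theorems on the derived subgroup and the abelianization.
All the arguments are elementary and self-contained.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cut the cube $[0,1\mathclose[^d$ into finitely many rectangles, and translate
the pieces so that they fill the cube again. The resulting bijection is called
a {\bf rectangle exchange transformation}, and these bijections form a group
$\Rec_d$. The group $\Rec_1$ is the group $\IET$ of interval exchanges.

Such maps go back to H.~Haller \cite{Haller}, and the study of the group
$\Rec_d$ was begun by Y.~Cornulier and O.~Lacourte \cite{CL}. Two families of
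elements play a special role in their work. A {\bf restricted shuffle} reverses
the order of two rectangles that have a facet in common, and a
{\bf rectangle transposition} swaps two disjoint translates of a rectangle
(see Section \ref{s_def}). The central theorem of \cite{CL}, on which the two
others below depend, is the following.

\begin{Thm}[{\cite[Theorem 1.2]{CL}}]\label{t_gen}
For all $d\ge1$, every element of $\Rec_d$ is a product of restricted shuffles.
\end{Thm}

The purpose of this note is to give it a simpler proof. In \cite[\S4]{CL}, the
theorem is first checked for an exchange $f$ that maps a grid to a grid, when
the distinct side lengths in each direction are linearly independent over
$\QQ$. The difficulty is that $f$ need not map any grid to a grid. It is
overcome in \cite[\S5]{CL} by a double induction, on the dimension and on a
complexity, during which the image partition is rebuilt level by level into
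towers.

Our observation is that this reduction is not needed. On each of its pieces,
$f$ is a translation, so there it does map grids to grids. It is then enough to
use the easy grid argument once inside each piece and once in the whole cube.
The two ingredients, namely independent lengths and the grid argument, are
already in \cite{CL}. What is new is the use of the latter piece by piece,
which replaces \cite[\S5]{CL} by a few lines.

We go on to prove the two other main results of \cite{CL}. We write $D(G)$ for
the derived subgroup of a group $G$; tensor and exterior products are taken
over $\QQ$.

\begin{Thm}[{\cite[Theorems 1.3 and 8.5]{CL}}]\label{t_der}
The rectangle transpositions generate $D(\Rec_d)$. This group lies in each
nontrivial subgroup of $\Rec_d$ that it normalizes. In particular it is simple,
and it is the smallest nontrivial normal subgroup of $\Rec_d$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.4]{CL}}]\label{t_ab}
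The generalized Sah--Arnoux--Fathi (SAF) homomorphism, defined in
\S\ref{s_saf}, induces an isomorphism
\[\Rec_d/D(\Rec_d)\longrightarrow
\big(\RR^{\otimes(d-1)}\otimes\Lambda^2\RR\big)^d.\]
\end{Thm}

As in \cite{CL}, we obtain these two theorems with the cube replaced by any
nonempty finite union $M$ of rectangles, and Theorem \ref{t_gen} whenever $M$
has connected interior. We do not consider the refinement of Theorem
\ref{t_gen} given for $d=2$ in \cite[\S6]{CL}, in which pieces may not be
subdivided.

For $d=1$, the simplicity and the abelianization are due to Sah \cite{Sah}
(see \cite{Arnoux}), and generation by transpositions is proved by Vorobets
\cite{Vorobets}. From \cite{Vorobets} we borrow the notion of type of a shuffle
and the idea of moving small shuffles apart. The simplicity argument is the
usual commutator trick, as in \cite[Lemma 2.7]{Vorobets} and \cite[\S8]{CL},
and the plan of inverting the SAF homomorphism on generators comes from
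\cite[\S9]{CL}. The saving in this part comes from using throughout that a
shuffle splits exactly into smaller ones (Lemma \ref{l_split}). This removes
the case-by-case computation of commutators of shuffles, the appeal to
dimension one, and the auxiliary presentations of $\Lambda^2\RR$.

Abelianizations of such groups can now also be approached through homotopy
theory. See the work of Li \cite{Li} on topological full groups, that of
Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS} on scissors
automorphism groups, and \cite[\S6]{Lemann} for the case of $\Rec_d$. These
methods reach the homology in all degrees, at the cost of homological stability
and $K$-theory spectra. The proofs below use only linear algebra and the
generation of symmetric groups by transpositions. No result is imported from
the papers cited.

\medskip

{\bf Outline.} After the definitions in \S\ref{s_def} and a lemma on real
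numbers in \S\ref{s_free}, Theorem \ref{t_gen} is proved in \S\ref{s_gen}. The
argument is adapted to unions of rectangles in \S\ref{s_multi}. Theorems
\ref{t_der} and \ref{t_ab} are proved in \S\ref{s_der} and \S\ref{s_ab}.

\section{Precise definitions}\label{s_def}

Fix $d\ge1$. A {\bf rectangle} is a product $I_1\times\dots\times I_d$ of
nonempty bounded intervals of the form $[x,y\mathclose[$, called its
{\bf sides}. A {\bf multirectangle} is a nonempty finite union of rectangles.
A partition always means a finite partition into rectangles.

For a multirectangle $M$, let $\Rec_d(M)$ be the group of permutations of $M$
that restrict to a translation on each piece of some partition. Thus
$\Rec_d=\Rec_d([0,1\mathclose[^d)$. If $M\subseteq M'$, we regard $\Rec_d(M)$
as a subgroup of $\Rec_d(M')$, extending maps by the identity. We say that $f$
{\bf carries} a partition $\cP$ to a partition $\cQ$ if $f$ is a translation on
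each piece of $\cP$ and the images of these pieces are the pieces of $\cQ$.

\begin{Def}
A {\bf grid} of a rectangle $R$ is a partition
$\cP=\cP_1\times\dots\times\cP_d$, where $\cP_i$ is a partition of the $i$-th
side of $R$ into intervals. Its pieces are called {\bf cells}. It is an
{\bf $F$-grid}, for a set $F$ of positive reals, if all side lengths of its
cells belong to $F$.
\end{Def}

Given finitely many rectangles in $R$, we can prolong their facets to obtain a
grid of $R$ in which each of them is a union of cells. A grid induces a grid on
every rectangle that is a union of its cells.

\begin{Def}
A {\bf row} in direction $i$ is a finite sequence of rectangles whose $i$-th
sides are consecutive intervals, from left to right, and which have the same
$j$-th side for each $j\ne i$. A {\bf rearrangement} of the row translates
these rectangles in direction $i$ so that they fill their union in some
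prescribed order, and fixes all other points. A {\bf restricted shuffle}, or
{\bf shuffle} for short, is the nontrivial rearrangement of a row of two
rectangles.

If $A,B$ are disjoint rectangles and $B=A+v$, the
{\bf (rectangle) transposition} $\tau_{A,B}$ translates $A$ by $v$ and $B$ by
$-v$, and fixes all other points.
\end{Def}

Let $S(M)$ be the subgroup of $\Rec_d(M)$ generated by the shuffles supported
in $M$; note that the inverse of a shuffle is a shuffle. A finite list can be
put in any order by repeatedly swapping neighbours. Hence
\emph{every rearrangement of a row contained in $M$ belongs to $S(M)$.}

\section{$\QQ$-free lengths}\label{s_free}

The following lemma is a special case of a theorem of Elliott \cite{Elliott},
and is also \cite[Lemma 4.1]{Vorobets}. We include a proof, by the standard
device of rational approximation of a simplicial cone.

\begin{Lem}\label{l_free}
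For each nonempty finite set $L$ of positive reals, there is a finite
$\QQ$-free set $F$ of positive reals such that every element of $L$ is a sum
of elements of $F$, with repetitions allowed.
\end{Lem}

\begin{proof}
Let $u_1,\dots,u_n$ be a basis of the $\QQ$-span of $L$, and put
$u=(u_1,\dots,u_n)\in\RR^n$. Each $a\in L$ equals $\ell_a(u)$ for a linear form
$\ell_a$ with rational coefficients. Since $u\neq0$, it is the barycentre of
some basis $v_1,\dots,v_n$ of $\RR^n$. This remains true if we shrink the basis
towards $u$ by a homothety centred at $u$. So we can arrange that
\[\ell_a(v_k)>0\ \text{ for all }a,k,\qquad
u=\sum_k b_kv_k\ \text{ with all }b_k>0.\]
These are open conditions on the basis, so we may take $v_k\in\QQ^n$. After
multiplying the $v_k$ by a common denominator, all $\ell_a(v_k)$ are positive
integers. Now $a=\sum_k\ell_a(v_k)b_k$, and $b_1,\dots,b_n$ are $\QQ$-free
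because they are obtained from $u_1,\dots,u_n$ by an invertible rational
matrix.
\end{proof}

\section{Generation by restricted shuffles}\label{s_gen}

Let $R$ be a rectangle. The next two lemmas make up the grid argument of
\cite[Proposition 4.4]{CL}.

\begin{Lem}\label{l_sort}
If $F$ is $\QQ$-free and $\cP,\cQ$ are $F$-grids of $R$, then some element of
$S(R)$ carries $\cP$ to $\cQ$.
\end{Lem}

\begin{proof}
Both $\cP_i$ and $\cQ_i$ express the length of the $i$-th side of $R$ as a sum
of elements of $F$. By freeness, the two sums have the same terms up to order.
The slabs into which $\cP_i$ cuts $R$ form a row, and a suitable rearrangement
of this row replaces $\cP_i$ by $\cQ_i$ without changing the other factors of
the grid. Do this for $i=1,\dots,d$.
\end{proof}

\begin{Lem}\label{l_perm}
An element of $\Rec_d(R)$ that carries a grid to itself belongs to $S(R)$.
\end{Lem}

\begin{proof}
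Such an element permutes the cells by translations, so it suffices to treat a
transposition $\tau_{A,B}$ of two cells. If $A$ and $B$ differ in only one
side, then $\tau_{A,B}$ is a rearrangement of a row of cells. In general,
replace the sides of $A$ by those of $B$ one at a time. This gives a path from
$A$ to $B$ through cells that are translates of $A$, and the transpositions of
consecutive cells of the path generate all permutations of its cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_gen}]
We show that $\Rec_d(R)=S(R)$. Given $f\in\Rec_d(R)$, choose a grid $\cP$ such
that $f$ is a translation on each cell $K\in\cP$, and a grid $\cQ$ in which
each $f(K)$ is a union of cells. Lemma \ref{l_free}, applied to the side
lengths of both grids, yields a $\QQ$-free set $F$ and $F$-grids $\cP'$ and
$\cQ'$ refining $\cP$ and $\cQ$ respectively.

Each $K\in\cP$ now has two $F$-grids: the one induced by $\cP'$, and the
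preimage under the translation $f|_K$ of the one induced by $\cQ'$ on $f(K)$.
By Lemma \ref{l_sort}, some $g_K\in S(K)$ carries the first to the second. Let
$g\in S(R)$ be the product of the $g_K$. Then $fg$ carries $\cP'$ to $\cQ'$.

By Lemma \ref{l_sort} again, some $h\in S(R)$ carries $\cQ'$ to $\cP'$. So
$hfg$ carries $\cP'$ to itself, and belongs to $S(R)$ by Lemma \ref{l_perm}.
Hence $f\in S(R)$.
\end{proof}

\begin{Rem}
Here is what $g$ does in a small example. Let $a\in\mathopen]0,1/2\mathclose[$
be irrational and put $b=1-2a$. Let $\cP$ cut the unit square along $x=a$ and
$y=a$, and let $f$ shuffle the two lower cells. For $\cQ'$ we can take the grid
with successive lengths $a,b,a$ in both directions. The partition
$f^{-1}(\cQ')$ is not a grid: it cuts the lower right cell of $\cP$ into widths
$a,b$, and the upper right cell into widths $b,a$. One shuffle inside one of
these cells removes the mismatch. In general, freeness ensures that the only
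mismatches are mismatches of order.
\end{Rem}

\section{Generation in multirectangles}\label{s_multi}

Note that $\tau_{A,A+v}$ is the product of the $\tau_{K,K+v}$, where $K$ ranges
over any partition of $A$. We call this {\bf subdividing} the transposition.

\begin{Prop}\label{p_multi}
For every multirectangle $M$, the group $\Rec_d(M)$ is generated by its
shuffles and transpositions. If the interior of $M$ is connected, then
$\Rec_d(M)=S(M)$.
\end{Prop}

\begin{proof}
Choose a rectangle $R\supseteq M$ and a grid $\cC$ of $R$ in which $M$ is a
union of cells. Given $f\in\Rec_d(M)$, run the proof of Theorem \ref{t_gen}
with $\cP$ and $\cQ$ refining $\cC$. To define $g$, use only the cells
$K\subseteq M$. To define $h$, apply Lemma \ref{l_sort} separately in each cell
of $\cC$ contained in $M$. Then $g,h\in S(M)$, and $hfg$ permutes by
translations the cells of $\cP'$ contained in $M$, so it is a product of
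transpositions.

Now let the interior of $M$ be connected, and let $\tau_{A,B}\in\Rec_d(M)$.
After subdividing, we may assume that $A$ and $B$ each lie in a cell of $\cC$,
and that every cell of $\cC$ contains a translate of $A$. A connected open set
stays connected when finitely many affine subspaces of codimension $2$ are
removed. So there are distinct cells $C_0,\dots,C_n$ of $\cC$ in $M$, each
having a facet in common with the next, with $A\subseteq C_0$ and
$B\subseteq C_n$. If $n=0$, then $\tau_{A,B}\in\Rec_d(C_0)=S(C_0)$. Otherwise
choose translates $A_k\subseteq C_k$ of $A$, with $A_0=A$ and $A_n=B$. Each
$\tau_{A_{k-1},A_k}$ is supported in the rectangle $C_{k-1}\cup C_k$, and so
lies in $S(M)$ by \S\ref{s_gen}. The group generated by these transpositions
contains $\tau_{A,B}$.
\end{proof}

\section{The derived subgroup}\label{s_der}

From now on, $M$ is a multirectangle, $G=\Rec_d(M)$, and $N$ is the subgroup
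generated by the transpositions in $G$. It is normal: given $f\in G$, any
transposition can be subdivided into transpositions $\tau_{A,B}$ such that $f$
is a translation on $A$ and on $B$, and then
$f\tau_{A,B}f^{-1}=\tau_{f(A),f(B)}$.

We shall twice need to find some free room, as follows.
\begin{itemize}
\item[$(*)$] Given at most four rectangles with side lengths $\le\eps$, any
cube of side $10\eps$ contains two disjoint cubes of side $\eps$ that avoid
them.
\end{itemize}
Indeed, if the cube is cut into ten parallel slabs of width $\eps$, each of the
rectangles meets at most two slabs.

\begin{Def}
The shuffle of a row $(A,B)$ in direction $i$ has {\bf type} $(i;c,a,b)$, where
$a$ and $b$ are the lengths of the $i$-th sides of $A$ and $B$, and
$c=(c_1,\dots,c_{d-1})$ lists their other side lengths in order. The numbers
$c_1,\dots,c_{d-1},a,b$ are its {\bf parameters}. We fix $\eps>0$ such that $M$
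contains a cube of side $10\eps$, and call a shuffle {\bf small} if all its
parameters are $\le\eps/2$.
\end{Def}

\begin{Lem}\label{l_split}
Suppose that one parameter of a shuffle $s\in G$ is written as $t'+t''$, with
$t',t''>0$. Then $s$ is a product of two shuffles in $G$, whose types are
obtained from that of $s$ by replacing this parameter by $t'$ and by $t''$.
\end{Lem}

\begin{proof}
Let $s$ shuffle $(A,B)$. For a parameter $c_j$, cut the row lengthwise into two
rows and shuffle each of them. For $b$, cut $B$ in two and move $A$ past one
part and then past the other:
$(A,B',B'')\to(B',A,B'')\to(B',B'',A)$. The case of $a$ is symmetric.
\end{proof}

\begin{Lem}\label{l_quot}
The group $G/N$ is abelian and is generated by the classes of small shuffles.
The class of a small shuffle depends only on its type.
\end{Lem}

\begin{proof}
These classes generate $G/N$ by Proposition \ref{p_multi} and Lemma
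\ref{l_split}. Let $s,s'$ be small shuffles, with supports $U,U'$. By $(*)$,
there is a translate $V\subseteq M$ of $U$ disjoint from $U\cup U'$. The
shuffle $s''=\tau_{U,V}\,s\,\tau_{U,V}$ has the same class as $s$. Its support
is $V$, so it commutes with $s'$. Hence $G/N$ is abelian. If $s$ and $s'$ have
the same type, then also $s''=\tau_{U',V}\,s'\,\tau_{U',V}$, so that $s$ and
$s'$ have the same class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_der}, for $\Rec_d(M)$]
Let $H$ be a nontrivial subgroup of $G$ normalized by $N$. We show that
$N\subseteq H$. Take $f\in H$ other than the identity, and a cube
$U\subseteq M$, of side $10\delta$ say, on which $f$ is the translation by some
vector $v$ with $U\cap(U+v)=\varnothing$.

By subdividing, it suffices to show that $H$ contains each $\tau_{A,B}\in G$
for which $A$ has side lengths $\le\delta$. Cutting $A$ in half, write
$\tau_{A,B}=\tau_{K_1,K_2}\tau_{K_3,K_4}$, where the $K_j$ are four disjoint
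translates of one rectangle. By $(*)$, there are disjoint translates
$L_1,L_2\subseteq U$ of $K_1$ that avoid $A$, $B$, $A-v$ and $B-v$. Put
$L_3=L_1+v$ and $L_4=L_2+v$. The eight rectangles $K_j,L_j$ are then pairwise
disjoint. The group $H$ contains
\[(\tau_{L_1,L_2}\,f\,\tau_{L_1,L_2})\,f^{-1}=\tau_{L_1,L_2}\tau_{L_3,L_4}.\]
It therefore contains the conjugate of this element by
$\prod_j\tau_{K_j,L_j}\in N$, which is $\tau_{A,B}$.

It remains to see that $N=D(G)$. Lemma \ref{l_quot} gives $D(G)\subseteq N$.
The group $G$ is not abelian, since it contains the permutations of three
disjoint equal cubes. So the above applies to $H=D(G)$, and gives
$N\subseteq D(G)$.
\end{proof}

\section{The abelianization}\label{s_ab}

\subsection{The generalized SAF homomorphism}\label{s_saf}

We recall the construction of \cite[\S9.2]{CL}. For a rectangle $K$, let
$\vl_i(K)\in\RR^{\otimes d}$ be the tensor product of its side lengths, taken
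in order except that the $i$-th is moved to the last place. This quantity is
translation invariant. It is additive over any partition of $K$: for a grid
this is multilinearity, and the general case follows by refining to a grid.

If $f\in G$ translates each piece $K$ of a partition $\cP$ of $M$ by a vector
$v_K$, put
\[T_i(f)=\sum_{K\in\cP}\vl_i(K)\otimes(v_K)_i\in\RR^{\otimes(d+1)},
\qquad T=(T_1,\dots,T_d).\]
The sum is unchanged when $\cP$ is refined, so it does not depend on $\cP$.
Given $f,g\in G$, choose $\cP$ such that $g$ is a translation on each
$K\in\cP$ and $f$ is a translation on each $g(K)$. Since translation vectors
add, $T(fg)=T(f)+T(g)$.

Identify $\Lambda^2\RR$ with a subspace of $\RR\otimes\RR$ by setting
$a\wedge b=a\otimes b-b\otimes a$. Write
$E=\RR^{\otimes(d-1)}\otimes\Lambda^2\RR$ and
$\bar c=c_1\otimes\dots\otimes c_{d-1}$ (so $\bar c=1\in\QQ$ when $d=1$). A
shuffle $s$ of type $(i;c,a,b)$ moves its first rectangle by $b$ and its second
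by $-a$ in direction $i$, so
\begin{equation}\label{e_saf}
T_i(s)=\bar c\otimes(a\wedge b),\qquad T_j(s)=0\quad(j\ne i).
\end{equation}
Now $T$ vanishes on $N=D(G)$, and the classes of shuffles generate $G/N$. Hence
$T$ induces a homomorphism $\bar T:G/N\to E^d$.

\subsection{The inverse homomorphism}

\begin{proof}[Proof of Theorem \ref{t_ab}, for $\Rec_d(M)$]
Write $G/N$ additively and put $J=\mathopen]0,\eps/2]$. For
$(c,a,b)\in J^{d+1}$, the group $G$ contains shuffles of type $(i;c,a,b)$. By
Lemma \ref{l_quot} they all have the same class $\varphi_i(c,a,b)\in G/N$. By
Lemma \ref{l_split}, $\varphi_i$ is additive in each of its $d+1$ variables, as
long as the sum stays in $J$.

Any map $\varphi$ from $J$ to an abelian group that is additive in this sense
extends uniquely to a homomorphism on $\RR$. Indeed, for $t>0$ the element
$n\varphi(t/n)$ is the same for all $n$ with $t/n\in J$, because
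$n\varphi(t/n)=nm\varphi(t/(nm))$. It is additive in $t>0$, and we extend it to
$\RR$ by taking differences. Apply this to the variables of $\varphi_i$ one at
a time; by uniqueness, additivity in the other variables is preserved at each
step. We obtain a $\ZZ$-multilinear map $\varphi_i:\RR^{d+1}\to G/N$.

A shuffle with $a=b$ is a transposition, so $\varphi_i(c,a,a)=0$ for parameters
in $J$. This extends to all parameters, since every real number is an integer
multiple of an element of $J$. Tensor and exterior products of $\QQ$-vector
spaces are the same over $\ZZ$ and over $\QQ$, so there is a homomorphism
\[\Phi_i:E\to G/N,\qquad
\Phi_i\big(\bar c\otimes(a\wedge b)\big)=\varphi_i(c,a,b).\]
Define $\Phi:E^d\to G/N$ by $\Phi(x_1,\dots,x_d)=\sum_i\Phi_i(x_i)$.

For $(c,a,b)\in J^{d+1}$, formula \eqref{e_saf} shows that $\bar T$ sends
$\varphi_i(c,a,b)$ to the element $\bar c\otimes(a\wedge b)$ of the $i$-th
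summand of $E^d$, and $\Phi$ sends it back. The former elements generate $G/N$
and the latter generate the group $E^d$. Hence $\bar T$ and $\Phi$ are mutually
inverse.
\end{proof}

\end{document}
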